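# Surface-knots with odd triple point number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the triple point number of a knotted surface in $\mathbb R^4$ can be odd. In fact every sufficiently large integer, and every even integer at least 4, is the triple point number of a connected oriented surface.

## 1. Introduction

A *surface-link* is a closed surface $F$ smoothly embedded in $\mathbb R^4$. It is a *surface-knot* if it is connected. Its *triple point number* $t(F)$ is the least number of triple points in a generic projection to $\mathbb R^3$ of a surface isotopic to $F$. This is the analogue of the crossing number.

**Previous results.** Satoh showed that $t(F)\ne1$ (see [Ca]), and that no knotted sphere has $t=2$ or $3$ [S2]. To my knowledge, the only positive values established for oriented surface-knots are $4$ and $6$ (Satoh–Shima [SS1, SS2]) and $8$ (Satoh [S3], Inoue [In]). Yashiro gave an argument for all multiples of $4$, in which Inoue reports a gap [In]. For disconnected non-orientable surfaces every positive even value occurs (Satoh [S1], Oshiro [Os]).

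No odd value was known, even for disconnected or non-orientable surfaces. Whether one exists is recorded as open in [AY1, AY2, Ca].

**Theorem 1.** *There is an odd integer $n_0$ with the following property. Let $n$ be an even integer $\ge4$ or an odd integer $\ge n_0$. Then in every sufficiently large genus there is an oriented surface-knot $F$ with $t(F)=n$.*

Thus only finitely many integers remain undecided. The proof is constructive, but I have not computed $n_0$. It does not produce spheres.

**Method.** Ben Hadar [BH] realizes a prescribed intersection graph by building a neighbourhood of it, the *cross-surface*, and capping this off with a Seifert surface. The only obstruction comes from winding numbers. We use this idea with winding numbers in a non-abelian group, which turns an algebraic cycle with $n$ terms into a diagram with exactly $n$ triple points (§3). We then construct a cycle of odd length that cannot be shortened (§4). Finally we make the surface connected without losing the lower bound (§§5–6).

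## 2. Cycles and their peripheral classes

A *$G$-quandle* is a right $G$-set $X$ with a map $u\mapsto\bar u\in G$ such that $\overline{u^g}=g^{-1}\bar ug$ and $u^{\bar u}=u$. We usually omit the bar. The main example is a conjugation-invariant subset of $G$.

Let $A_n(G,X)$ be the free abelian group on the symbols $g\,e_{u_1}\cdots e_{u_n}$, with $g\in G$ and $u_i\in X$, modulo those with two consecutive $u_i$ equal. Multiply using $e_ug=g\,e_{u^g}$. Let $\partial$ be the graded derivation with $\partial g=0$ and $\partial e_u=u-1$. Thus
$$\partial(g e_ue_w)=g(u-1)e_w-ge_u(w-1),$$
$$\partial(ge_ue_we_z)=g(u-1)e_we_z-ge_u(w-1)e_z+ge_ue_w(z-1).\tag{1}$$
This is the quandle complex with coefficients in $G$, in the algebra notation of [FG]. Forgetting $g$ gives the ordinary quandle complex.

The *length* $|W|$ of a chain is its number of terms. Terms are always counted with multiplicity. To *test* a 3-cycle $W$ against a function $\varphi$ on degree-two symbols is to use the identity $\varphi(\partial W)=0$. Unspecified values of $\varphi$ are zero.

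### Diagrams

A diagram of an oriented surface-link is co-oriented. An *$X$-colouring* colours its sheets so that a lower sheet changes from $u$ to $u^w$ on passing positively under a sheet coloured $w$. We use two standard facts [CJKLS, CKS, KO].

* The complementary regions can be labelled in $G$ so that crossing a sheet $u$ positively changes $g$ to $gu$. These are our winding numbers. Give a triple point the weight $\pm ge_ue_we_z$, according to its sign. Here $g$ labels the region from which all three normals point away, and $u,w,z$ colour the bottom, middle and top sheets facing it. The sum $W(D)$ of the weights is a cycle. Its length is at most the number of triple points.
* Any other diagram $D'$ of the same surface-link has a colouring for which $W(D')$ and $W(D)$ are homologous in the ordinary quandle complex.

### The peripheral class

Let $\mathcal G(G,X)$ be the groupoid with objects $X$ and arrows $(u,g):u\to u^g$, where $(u,g)$ is identified with $(u,ug)$. Send $ge_ue_we_z$ to the commutative square
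$$[(u,w)\,|\,(u^w,z)]-[(u,z)\,|\,(u^z,w^z)]$$
in the normalized chain complex of the nerve of $\mathcal G$. This is zero if $u=w$ or $w=z$.

By (1), cycles go to cycles. The boundary of a degree-four symbol goes to the six faces of a commutative cube, whose sum is a boundary. So a 3-cycle $W$ has a *peripheral class*
$$\mu(W)\in H_2(\mathcal G(G,X)),$$
which depends only on its ordinary quandle homology class.

### Sharp cycles

A *model* is a finitely generated group $G$ with a finite union of conjugacy classes $X=\bigsqcup_{i\in I}X_i$, such that
$$G=\langle X\mid w^{-1}uw=u^w\rangle.$$
There are then homomorphisms $\eta_i:G\to\mathbb Z$ equal to $1$ on $X_i$ and $0$ on the other classes.

The *type* of a symbol is the sequence of classes of its colours. Let $|W|^\circ$ count the terms of $W$ whose colours do not all lie in one class. A 3-cycle $W$ over a model is *sharp* if
$$|W'|^\circ\ge |W|\quad\text{for every 3-cycle }W'\text{ with }\mu(W')=\mu(W).$$

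Theorem 1 follows at once from the next two results.

**Theorem 2.** *If $W\neq0$ is sharp, then in every sufficiently large genus there is an oriented surface-knot $F$ with $t(F)=|W|$.*

**Theorem 3.** *The set of lengths of sharp cycles is closed under addition. It contains $4$, $6$ and an odd number.*

Let $T_{ijk}(W)$ be the signed number of terms of type $(i,j,k)$. These are the usual triple linking numbers.

**Lemma 4.** *Let $W$ be a 3-cycle over a model. Then $T_{iki}=0$ for $i\ne k$. For distinct $i,j,k$, we have $T_{jik}=-T_{kij}$, and this number is determined by $\mu(W)$.*

*Proof.* For $i\ne k$, test against the function $ge_ue_w\mapsto\eta_j(g)$ on symbols of type $(i,k)$. This gives
$$T_{jik}=T_{ijk}-T_{ikj}.$$
Taking $j=i$ proves the first claim. For distinct indices, the right side is antisymmetric in $j,k$. It is also the value on $\mu(W)$ of the cocycle $\eta_j\smile\eta_k$ on the component $X_i$ of $\mathcal G$. ∎

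## 3. Realization with no extra triple points

Quandle homology classes are represented by diagrams in [CKS], and a cycle is realized term by term in a thickened 3-manifold in [COS]. We need term-by-term realization in $\mathbb R^4$.

**Proposition 5.** *Every 3-cycle $W$ over a model is $W(D)$ for a coloured diagram $D$ in $\mathbb R^3$ with exactly $|W|$ triple points.*

*Proof.* **The cross-surface.** Take disjoint balls in $S^3$, one for each term. In each put three coordinate discs with the sign, heights, colours and region labels prescribed by the term. The six crossings on the boundary sphere, with their signs, are the six summands of (1).

Since $\partial W=0$, the crossings $ge_ue_w$ with $u\ne w$ can be paired, with equal labels and opposite signs. Join each pair by a tube containing a cross times an interval. Cap each crossing $ge_ue_u$ with a ball containing a Whitney umbrella. Co-orientations, heights, colours and labels extend over these pieces.

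We obtain a coloured, labelled diagram in a compact submanifold $U\subset S^3$. It meets $\partial U$ in disjoint simple closed curves.

**Capping off.** Let $\mathcal K$ be the Cayley 2-complex of the presentation of $G$. It has vertices $g$, edges $ge_u$ from $g$ to $gu$, and squares $ge_ue_w$ for $u\ne w$. The labels define a map $f:\partial U\to\mathcal K^{(1)}$, sending a collar of each curve across the corresponding edge and the rest to vertices.

Since $\mathcal K$ is simply connected, the inclusion $\mathcal K^{(1)}\to\mathcal K$ is null-homotopic. Hence $f$ extends to a map $\overline{S^3\setminus U}\to\mathcal K$.

Make this map transverse, relative to the boundary, as in [BRS, FRS]. Explicitly, first make it transverse to the centres of the squares, and expand small central squares onto the whole squares. The map is then a projection on each of finitely many solid tori $S^1\times(\text{square})$, and sends everything else to $\mathcal K^{(1)}$. Now make it transverse to the midpoints of the edges.

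The preimage of the edge midpoints and the midlines of the squares is a co-oriented coloured surface. Its only singularities are double circles. Over the square $ge_ue_w$, declare the sheet dual to the two $w$-edges to be upper. This satisfies the colouring rule.

The union with the cross-surface is a closed broken surface diagram with exactly the prescribed triple points. Delete a point of a complementary region to place it in $\mathbb R^3$. Like every broken surface diagram, it lifts to a surface-link. ∎

## 4. Proof of Theorem 3

### 4.1. Sums, and length four

Let $W_1,W_2$ be sharp over $(G_1,Y_1)$ and $(G_2,Y_2)$. Then $(G_1\times G_2,\,Y_1\sqcup Y_2)$ is a model. Projecting to $G_j$ and setting $e_u=0$ for $u\notin Y_j$ defines a chain map $\pi_j$.

The class $\mu(\pi_jW')$ is obtained from $\mu(W')$ by keeping the components in $Y_j$ and projecting. So if $\mu(W')=\mu(W_1+W_2)$, then
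$$|W'|^\circ\ge|\pi_1W'|^\circ+|\pi_2W'|^\circ\ge|W_1|+|W_2|.$$
Thus $W_1+W_2$ is sharp.

For length four, let $X=\{u,w,b\}$ be a basis of $\mathbb Z^3$ and put $z=e_ue_w+e_we_u$. The cycle $e_bz-ze_b$ has four nonzero triple linking numbers. It is sharp by Lemma 4.

### 4.2. An odd length

We construct a cycle in which triple linking forces all but three terms. A further invariant will force three more.

**The model.** Let $V=\mathbb F_3^2$ have basis $\delta_1,\delta_2$. Put
$$\delta_3=-\delta_1-\delta_2,\qquad V_i=\mathbb F_3\delta_i,\qquad \delta=\delta_1-\delta_2.$$
Then $\delta$ lies in none of $V_1,V_2,V_3$. Define $\lambda:\mathbb Z^3\to V$ on the standard basis by $\lambda(\varepsilon_i)=\delta_i$. Let $\Gamma$ be the set $\mathbb Z\times\mathbb Z^3\times V$ with the group law
$$(k,a,c)(k',a',c')=(k+k',\ a+a',\ c+c'+k'\lambda(a)).$$
The elements $z_c=(0,0,c)$ are central. Consider the conjugacy classes
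$$X_0=\{x_c=(1,0,c):c\in V\},\qquad X_i=\{y_{i,c}=(0,\varepsilon_i,c):c\in V_i\}\quad(i=1,2,3).$$
For $x\in X_0$ and $y\in X_i$ we have $x_c^{\,y}=x_{c-\delta_i}$ and $y_{i,c}^{\,x}=y_{i,c+\delta_i}$. All other pairs commute. Call a pair $(u,w)$, or a symbol $ge_ue_w$, *mixed* if $u$ and $w$ lie in different classes.

**Lemma 6.** *The group $\Gamma$ is presented by the generators $X_0\cup\dots\cup X_3$ and the mixed relations $w^{-1}uw=u^w$.*

*Proof.* In the presented group put
$$\zeta_i=x_0^{-1}y_{i,0}^{-1}x_0y_{i,0}=x_0^{-1}x_{-\delta_i}=y_{i,\delta_i}^{-1}y_{i,0}.$$
The second expression commutes with every $y_{j,c}$, and the third with every $x_c$. So $\zeta_i$ is central. Repeated conjugation gives
$$x_{-\lambda(a)}=x_0\zeta_1^{a_1}\zeta_2^{a_2}\zeta_3^{a_3},\qquad y_{i,r\delta_i}=y_{i,0}\zeta_i^{-r}.$$
Hence the $\zeta_i$ generate a subgroup of order at most $9$, and the quotient is abelian on four generators. The natural map to $\Gamma$ sends this subgroup onto $V$ and the quotient onto $\mathbb Z^4$. It is therefore an isomorphism. ∎

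Our model is $G=\Gamma\times\langle b\rangle$, with $b$ of infinite order and a fifth class $X_b=\{b\}$.

**A group ring identity.** Let $J\subset\mathbb Z\Gamma$ be the left ideal generated by the products $(u-1)(w-1)$ for mixed pairs in $X_1\cup X_2\cup X_3$. Put $t_i=z_{\delta_i}-1$. For $i\ne j$,
$$y_{i,0}\,y_{j,0}\,t_it_j=(y_{i,\delta_i}-y_{i,0})(y_{j,\delta_j}-y_{j,0})\in J,$$
so $t_it_j\in J$. Any two of $t_1,t_2,t_3$ generate the augmentation ideal of $\mathbb ZV$. Hence $t_i^2\in J$ as well, and $J$ contains the square of that ideal. In particular,
$$(x_\delta-1)(x_{-\delta}-1)-(x_0-1)^2=x_0(z_\delta-1)(z_{-\delta}-1)\in J.$$

So there is a formal sum of triples
$$v=\sum n\,(g;u,w)=(1;x_\delta,x_{-\delta})-(1;x_0,x_0)+v'$$
such that
$$\sum n\,g(u-1)(w-1)=0,\tag{2}$$
where $v'$ involves only mixed pairs in $X_1\cup X_2\cup X_3$. These pairs commute, so we may swap their entries without affecting (2). Do this so that the terms of $v'$ of type $(i,j)$ are positive for $i<j$ and negative for $i>j$.

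**The cycle.** With all sums over the terms of $v$, put
$$v_1=\sum n\,g(u-1)e_w,\qquad v_2=\sum n\,ge_u(w-1),$$
$$\bar v=\sum n\,ge_ue_w,\qquad \hat v=\sum n\,ge_ue_be_w.$$
Then
$$\partial\bar v=v_1-v_2,\qquad \partial\hat v=e_bv_1-(b-1)\bar v+v_2e_b.$$
By (2), $\partial v_2=0$. The Cayley complex of the presentation in Lemma 6 is simply connected. Hence $v_2=\partial q$ for a chain $q$ with only mixed terms. Put $p=q+\bar v$, so that $\partial p=v_1$.

We may assume that all mixed terms of both $p$ and $q$ are positive. Indeed, given a mixed pair $(u_1,u_2)$, define $u_{r+2}=u_r^{\,u_{r+1}}$. This recursion is invertible and there are finitely many colours, so the sequence is periodic. The sum of $e_{u_r}e_{u_{r+1}}$ over one period is a cycle, because its boundary telescopes. Its terms are mixed and positive. Add enough left translates of such cycles to $q$, and hence to $p$.

Now set
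$$W=e_bp+\hat v-qe_b.$$
It is a cycle, since
$$\partial W=\big((b-1)p-e_bv_1\big)+\big(e_bv_1-(b-1)\bar v+v_2e_b\big)-\big(v_2e_b+(b-1)q\big)=0.$$

For each type with three distinct entries, all terms of $W$ of that type have the same sign. So the total number of such terms is
$$\ell=\sum_{i,j,k\text{ distinct}}|T_{ijk}(W)|,$$
which is even by Lemma 4. Because $e_{x_0}e_{x_0}=0$, there are exactly three other terms:
$$e_be_{x_\delta}e_{x_{-\delta}},\qquad e_{x_\delta}e_be_{x_{-\delta}},\qquad -e_{x_0}e_be_{x_0}.$$
Thus $|W|=\ell+3$ is odd. Note also that $W$ has no terms of type $(0,b,i)$ or $(i,b,0)$ for $i=1,2,3$.

**The further invariant.** Direct expansion shows that
$$f\big((k,a,c),(k',a',c')\big)=k'c-kc'-kk'\lambda(a)$$
satisfies $f(g,g')+f(gg',g'')=f(g',g'')+f(g,g'g'')$. So $f$ is a normalized $V$-valued 2-cocycle on $\Gamma$. Pull it back to $G$.

The component $\{b\}$ of $\mathcal G$ is the group $G/\langle b\rangle=\Gamma$. Let $\Theta(W')$ be the value of $f$ on this component of $\mu(W')$. It is the signed sum of $f(u,w)-f(w,u^w)$ over the terms $ge_be_ue_w$ of $W'$.

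Test against $\varphi(ge_be_w)=f(g,w)$. By the cocycle identity,
$$\varphi\partial(ge_be_ue_w)=-\big(f(u,w)-f(w,u^w)\big).$$
Also $\varphi\partial(ge_ue_be_w)=f(gu,w)-f(g,w)$, and other terms contribute zero. So $\Theta(W')$ is equally the signed sum of $f(gu,w)-f(g,w)$ over the terms $ge_ue_be_w$. For $i,j\in\{1,2,3\}$, these weights are:

| $u$ | $w$ | weight |
|---|---|---|
| $x_c$ | $x_{c'}$ | $c-c'$ |
| $y_{i,c}$ | $x_{c'}$ | $c-\eta_0(g)\delta_i\in V_i$ |
| $x_c$ | $y_{i,c'}$ | $-c'\in V_i$ |
| $y_{i,c}$ | $y_{j,c'}$ | $0$ |

In particular $\Theta(W)=2\delta$, which lies in no $V_i$.

**Sharpness.** Suppose that $\mu(W')=\mu(W)$ and $|W'|^\circ\le\ell+2$. By Lemma 4, for each type $(i,j,k)$ with distinct entries we can set aside $|T_{ijk}(W)|$ terms of $W'$ of that type. At most two terms counted by $|W'|^\circ$ remain. Call them *spare*.

Suppose $W'$ has a term of type $(0,b,i)$ or $(i,b,0)$, with $i\in\{1,2,3\}$. The signed count of that type is zero, so there are two spare terms and both have that type. The table gives $\Theta(W')\in V_i$, a contradiction.

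So $W'$ has no such terms, and
$$2\delta=\sum\pm(c-c'),\tag{3}$$
summed over its terms $\pm ge_{x_c}e_be_{x_{c'}}$. There is at least one such term. Since $T_{0b0}=0$, there are two, and they are the spare terms. Hence no other term has exactly two colours in $X_0$.

Test against
$$\varphi(ge_{x_c}e_{x_{c'}})=\eta_b(g)(c-c').$$
Terms of type $(0,0,0)$ contribute zero, because the elements of $X_0$ commute. Terms with at most one colour in $X_0$ also contribute zero. A term $ge_{x_c}e_be_{x_{c'}}$ contributes $-(c-c')$. So the sum in (3) vanishes, a contradiction. Thus $W$ is sharp.

### 4.3. Length six

Let $B=\langle s_1,s_2\mid s_1s_2s_1=s_2s_1s_2\rangle$, and let $X_0$ be the class of $s_1$. The braid relation says $s_1^{s_2s_1}=s_2$, so $(B\times\langle b\rangle,\ X_0\sqcup\{b\})$ is a model.

The centralizer of $s_1$ in $B$ is $\langle s_1\rangle\times\langle\Delta^2\rangle$, where $\Delta^2=(s_1s_2)^3$. Distinct elements of $X_0$ do not commute. Indeed, a conjugate of $s_1$ in this centralizer has the form $s_1^{1-6k}\Delta^{2k}$, and its image in $PSL_2(\mathbb Z)$ forces $k=0$.

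Put $s_3=s_1^{s_2}$. Then $z=e_{s_1}e_{s_2}+e_{s_2}e_{s_3}+e_{s_3}e_{s_1}$ is a cycle, and $W=e_bz-ze_b$ is a cycle of length six.

Choose a functor $\kappa$ from the component $X_0$ of $\mathcal G$ to $\mathbb Z/2$ with $\kappa(u,\Delta^2)=1$ and $\kappa(u,b)=0$. The arrows $(s_1,s_2)$, $(s_3,s_1)$, $(s_2,s_3)$ compose to $(s_1,\Delta^2s_1^{-3})$. So their $\kappa$-values sum to $1$.

Suppose $\mu(W')=\mu(W)$. Let $N_1,N_2,N_3$ count the terms of $W'$ of the forms
$$ge_be_ue_w,\qquad ge_ue_be_w,\qquad ge_ue_we_b\qquad(u,w\in X_0).$$
Let $S_1,S_2,S_3\in\mathbb Z/2$ be the corresponding sums of $\kappa(u,w)$. Evaluating $\eta_b\smile\kappa$ on $\mu$ gives $S_2+S_3=1$. Now use the following tests, with $u,w\in X_0$.

* The test $ge_ue_w\mapsto\eta_b(g)\kappa(u,w)$ gives $S_1+S_2+S_3=0$. So $S_1=1$ and $N_1\ne0$.
* If $N_3=0$, the test $ge_ue_b\mapsto\kappa(u,g^{-1})$ gives $S_2=0$, contradicting $S_2+S_3=1$. So $N_3\ne0$.
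* The test $ge_be_u\mapsto[u]\in\mathbb Z[X_0]$ gives $\sum\pm([u^w]-[u])=0$, over terms of the first form. Each summand is nonzero, so $N_1\ne1$.
* The test $ge_ue_b\mapsto[u^{g^{-1}}]$ gives $\sum\pm([w^{(gu)^{-1}}]-[w^{g^{-1}}])=0$, over terms of the third form. So $N_3\ne1$.

Thus $N_1,N_3\ge2$. By Lemma 4, $N_2$ is even, so we are done if $N_2>0$.

If $N_2=0$, set $b=1$ in the region labels. Write the sums of the terms of the first and third forms as $e_bp$ and $qe_b$. The parts of $\partial W'=0$ of types $(b,0)$ and $(0,b)$ give $\partial p=\partial q=0$. Both chains are nonzero, since $S_1=S_3=1$.

A nonzero 2-cycle over $(B,X_0)$ has length at least three. Otherwise take a term $\pm ge_ue_w$ with $\eta_0(g)$ least. To cancel $ge_u$ and $ge_w$, the cycle must be $\pm g(e_ue_w+e_we_u)$, and this is a cycle only if $u,w$ commute. Hence $N_1+N_3\ge6$.

So $W$ is sharp, and Theorem 3 is proved. ∎

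## 5. Approximate retractions

The group of a connected surface is normally generated by one meridian. We now embed any finitely generated group in a group of this kind, so that bounded calculations can be pulled back. For a related statement about quadratic equations, see [CI].

**Lemma 7.** *In $K=\langle\alpha\mid\alpha^7\rangle*\langle\beta\mid\beta^{11}\rangle$, the elements $\alpha\beta^{-1}$ and $\alpha^3\beta^{-3}$ freely generate a subgroup $C$. There is a function $\rho:K\to C$, equal to the identity on $C$, such that*
$$\rho(ckc')=c\rho(k)c',\qquad\rho(k^{-1})=\rho(k)^{-1}\qquad(c,c'\in C,\ k\in K).$$

*Proof.* The edges of the Bass–Serre tree of $K$ are the elements of $K$. Label a *turn*, meaning an ordered pair $(k,k')$ of distinct adjacent edges, by $k^{-1}k'$.

Let $\Sigma$ be the graph with two vertices $\alpha,\beta$, joined by three edges numbered $0,1,3$. Label the turn from edge $i$ to edge $j$ at the vertex $\gamma$ by $\gamma^{j-i}$. The numbers $\pm1,\pm2,\pm3$ are distinct and nonzero modulo $7$ and modulo $11$. So the twelve turns of $\Sigma$ have distinct labels.

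Map the universal cover of $\Sigma$ to the tree, preserving labels and sending a lift of edge $0$ to $1$. This map is locally injective, hence an embedding onto a subtree $S$. It identifies $\pi_1\Sigma$ with $C$, which is therefore free on the stated generators.

Suppose $1\ne c\in C\cap kCk^{-1}$. The axis of $c$ lies in $S\cap kS$. So $S$ contains a turn and its translate by $k^{-1}$. They have the same label, so they differ by an element of $C$. As $K$ acts freely on edges, $k\in C$. Thus $C$ is malnormal, and $C\times C$ acts freely on $K\setminus C$ by left and right multiplication.

No double coset $CkC\ne C$ is its own inverse. Otherwise $(kc)^2\in C$ for some $c\in C$. Malnormality then gives $(kc)^2=1$, but $K$ has no element of order two.

So we can choose a set of representatives $k$ of these double cosets that is closed under inversion. Put $\rho(ckc')=cc'$. ∎

**Proposition 8.** *Let $H$ be finitely generated, $1\ne x\in H$, and $M\ge1$. There is a finitely generated group $L\supset H$, normally generated by $x$, with the following property. For any $M$ pairs $(g,g')$ in $L$, there is a function $\sigma:L\to H$ such that:*

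* *$\sigma(1)=1$, and $\sigma(hg)=h\sigma(g)$ for all $h\in H$, $g\in L$;*
* *$\sigma(gg')=\sigma(g)\sigma(g')$ for the given pairs.*

*Proof.* The stated property passes to towers of extensions, by composing the functions. So it suffices, for one element $s\in H$, to find a finitely generated extension $L$ with the property and with
$$L/\langle\!\langle x\rangle\!\rangle=H/\langle\!\langle x,s\rangle\!\rangle.$$
We then repeat this for each generator of the original group.

Put $N=M+1$ and
$$E=\langle H,w_1,\dots,w_N\mid w_1\cdots w_N=s\rangle.$$
Eliminating another generator shows that $H*\langle w_j\rangle$ is a free factor of $E$. So $[w_j,x]$ and $w_j$ freely generate a subgroup $C_j$.

Form $L$ by amalgamating $E$ with copies $K_1,\dots,K_N$ of $K$, identifying these two generators of $C_j$ with $\alpha\beta^{-1}$ and $\alpha^3\beta^{-3}$ in $K_j$. Killing $x$ imposes $\alpha=\beta$ in each $K_j$. This kills $K_j$, hence every $w_j$, hence $s$. So the quotient is as required.

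Fix $j$. Write $L=L_j*_{C_j}K_j$, where $L_j$ is generated by $E$ and the other $K_i$. There is a retraction $L_j\to H$ sending $w_j$ to $s$ and killing $K_i$ for $i\ne j$. Define $\rho_j:L\to L_j$ on reduced words by
$$\rho_j(a_0k_1a_1\cdots k_ra_r)=a_0\rho(k_1)a_1\cdots\rho(k_r)a_r\qquad(a_i\in L_j,\ k_i\in K_j\setminus C_j).$$
Reduced expressions for one element differ only by moving elements of $C_j$ between neighbouring factors. So $\rho_j$ is well defined. It commutes with inversion and with left multiplication by $L_j$.

Let $o$ be the vertex fixed by $L_j$ in the tree of this amalgam. If $go$ lies on the geodesic from $o$ to $gg'o$, then reduced words for $g$ and $g'$ concatenate to a reduced word. In that case $\rho_j(gg')=\rho_j(g)\rho_j(g')$.

The same equality holds whenever the median of $o,go,gg'o$ is a translate $fo$ of $o$. To see this, apply the previous case to the three factorizations
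$$g=f\cdot f^{-1}g,\qquad g'=g^{-1}f\cdot f^{-1}gg',\qquad gg'=f\cdot f^{-1}gg'.$$

Each of these $N$ trees is obtained from the Bass–Serre tree of the whole splitting by collapsing the edges of the other types. Collapsing preserves medians. So, for a given pair $(g,g')$, the median is a $K_j$-vertex for at most one $j$.

Since $N>M$, some $\rho_j$ is multiplicative on all the given pairs. Let $\sigma$ be its composite with the retraction $L_j\to H$. ∎

## 6. Proof of Theorem 2

Let $W$ be a sharp cycle of length $n$ over a model $(G,X)$, with classes $X_i$, $i\in I$.

### Step 1. Merging the conjugacy classes

Regard $I$ as a subset of $\mathbb Z/m$ whose differences $i-j$, $i\ne j$, are all distinct. Distinct powers of $2$ will do, for large $m$. Let $H=G^{\mathbb Z/m}\rtimes\langle\tau\rangle$, where $\tau$ is the cyclic shift, so $(g^\tau)_\nu=g_{\nu-1}$.

For $h\in\mathbb Z/m$, let $Z_h$ be the set of tuples whose coordinate $h-j$ lies in $X_j$ for each $j\in I$, and whose other coordinates are $1$. Then $Z_h^\tau=Z_{h+1}$, and $Z=\bigsqcup_hZ_h$ is a single conjugacy class of $H$.

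Choose $a_j\in X_j$. Define a homomorphism $\iota:G\to H$ as follows. Coordinate $0$ of $\iota(g)$ is $g$. For $i\ne j$, coordinate $i-j$ is the $\eta_i(g)$-th power of $a_j$. The other coordinates are $1$. Then $\iota(X_i)\subset Z_i$.

In the other direction, there are chain maps
$$\pi_\nu:A(H,Z)\to A(G,X),\qquad \tau^kg\,e_{u_1}\cdots e_{u_r}\mapsto g_\nu\, e_{(u_1)_\nu}\cdots e_{(u_r)_\nu},$$
where $e_1=0$. Their sum $\pi=\sum_\nu\pi_\nu$ has three properties.

**(a)** *$\pi\iota W=W$.* Indeed $\pi_0\iota$ is the identity. For $\nu\ne0$, the nontrivial $\nu$-coordinates of elements of $\iota(X)$ are all equal, so $\pi_\nu\iota W=0$.

**(b)** *$|\pi W'|^\circ\le|W'|$.* Suppose the image of a term under $\pi_\nu$ is counted by $|\cdot|^\circ$. Then the term has colours in $Z_h$ and $Z_{h'}$, where $h-\nu$ and $h'-\nu$ are distinct elements of $I$. The difference $h-h'$ determines these elements, and hence $\nu$. So each term is counted at most once.

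**(c)** *$\mu(\pi W')$ depends only on $\mu(W')$.* For $j\in I$ there is a functor $R_j:\mathcal G(H,Z)\to\mathcal G(G,X)$ given by
$$(u,g\tau^k)\mapsto(u_{h-j},\,g_{h-j})\qquad(u\in Z_h).$$
A term with bottom colour in $Z_h$ survives $\pi_\nu$ only if $\nu=h-j$ for some $j\in I$. For this $\nu$, the square of its image is $R_j$ of its square. Both are zero if another colour projects to $1$. Hence $\mu(\pi W')=\sum_j(R_j)_*\mu(W')$.

### Step 2. The surface

Fix $x\in Z$, with centralizer $P$ in $H$. Take $L\supset H$ from Proposition 8, with $M=54n$. Make $Z'=P\backslash L$ into an $L$-quandle by $\overline{Ph}=h^{-1}xh$. It contains $Z=P\backslash H$, and $L$ acts transitively on it.

Realize $W$ by Proposition 5, and regard the diagram as $Z'$-coloured through $\iota$. Finitely many conjugates of $x$ generate $L$. Add a small distant sphere with a corresponding colour for each of them.

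Now join the components by thin tubes. Start a tube at a sheet of one component. Where it meets other sheets, make it the upper sheet. This changes only the colours of the small discs it cuts out.

The tube may also pass through an added sphere coloured $w$, as the lower sheet at exactly one of the two intersections. This changes its colour from $u$ to $u^{w^{\pm1}}$, with either sign available. So it can reach any colour in $Z'$. Attach its end to a sheet of the same colour on another component, from the side compatible with orientations.

These operations create only double circles. We obtain a coloured diagram $D$ of a connected oriented surface $F$, with $n$ triple points and
$$\mu(W(D))=\mu(\iota W)\quad\text{in }H_2(\mathcal G(L,Z')).$$
Adding small trivial handles preserves these properties and gives every larger genus. In particular $t(F)\le n$.

### Step 3. The lower bound

Suppose $F$ has a diagram with fewer than $n$ triple points. By §2, there is a cycle $W'\in A_3(L,Z')$ with $|W'|<n$ and $\mu(W')=\mu(\iota W)$.

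A function $\sigma$ as in Proposition 8 induces a map $Z'\to Z$ by $\sigma(Ph)=P\sigma(h)$. Choose $\sigma$ so that
$$\sigma(\bar c)=\overline{\sigma c},\qquad\sigma(g\bar d)=\sigma(g)\sigma(\bar d),\qquad\sigma(h\bar d)=\sigma(h)\sigma(\bar d)\tag{4}$$
whenever $ge_ue_we_z$ occurs in $W'$, and $c=Ph$ and $d$ belong to $\{u,w,z,u^w,u^z,w^z\}$.

These conditions do not depend on the representative $h$. The first follows from multiplicativity on $(h^{-1},h)$ and $(h^{-1},xh)$. So each term requires at most $12+6+36=54$ pairs, and the choice is possible.

Apply $\sigma$ to all labels and colours of $W'$. By (4), $\sigma(c^d)=(\sigma c)^{\sigma d}$ for the colours above, and $\partial\sigma W'=\sigma\partial W'=0$. Thus $\sigma W'$ is a cycle over $(H,Z)$ of length less than $n$.

It remains to compute its peripheral class. Choose representatives $h_c\in H$ of the cosets $c\in Z$. For $c\in Z'$, let $h_c$ be the unique representative with $\sigma(h_c)=h_{\sigma c}$. This extends the first choice. The formula
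$$\Phi(c,g)=h_c\,g\,h_{c^g}^{-1}$$
defines a functor $\mathcal G(L,Z')\to P/\langle x\rangle$. Its restriction to $\mathcal G(H,Z)$ is an equivalence of groupoids.

Let $(c,d)$ be an arrow in the square of a term of $W'$. Write $h_c\bar d=p\,h_{c^d}$ with $p\in P$. Applying $\sigma$ and using (4) gives
$$h_{\sigma c}\,\overline{\sigma d}=p\,h_{(\sigma c)^{\sigma d}}.$$
So $\Phi(c,d)=\Phi(\sigma c,\sigma d)$, and
$$\Phi_*\mu(\sigma W')=\Phi_*\mu(W')=\Phi_*\mu(\iota W).$$
Hence $\mu(\sigma W')=\mu(\iota W)$ in $H_2(\mathcal G(H,Z))$.

By (a) and (c), $\mu(\pi\sigma W')=\mu(W)$. By (b), $|\pi\sigma W'|^\circ<n$. This contradicts the sharpness of $W$. Therefore $t(F)=n$, which proves Theorem 2 and with it Theorem 1. ∎
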